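\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cU}{\mathcal U}
\newcommand{\e}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cov}{\mathrm{cov}}

\title{Sharp dimension estimates for Lipschitz partitions of unity\\ on graphs of superpolynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph with property A whose balls of radius $r$ have at most $\exp(O(r^\gamma))$ vertices, where $0<\gamma\le 1$. We show that for every small $\e>0$, it admits an $\e$-Lipschitz partition of unity with uniformly bounded supports whose nerve has dimension at most
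\[
\e^{-2\gamma/(2-\gamma)}\,(\log (1/\e))^{O(1)} .
\]
Here the Lipschitz constant is measured in $\ell_1$. The bound does not depend on the F{\o}lner function or on any other quantitative form of property A.

We then show that the exponent $2\gamma/(2-\gamma)$ is optimal for every $\gamma$. When $\gamma=1$, it is attained by a finitely generated solvable group. The same examples give lower bounds for asymptotic dimension growth defined through covers. In particular, the dimension growth of a solvable group can be at least $r^{2-o(1)}$.
\end{abstract}

\tableofcontents

\section{Introduction}

By Lebesgue's covering theorem, every cover of $\R^d$ by uniformly bounded open sets has a point lying in $d+1$ of the sets. On the other hand, multiplicity $d+1$ is achieved by partitions of unity with arbitrarily small Lipschitz constant. Gromov's asymptotic dimension \cite{Gro93} turns this phenomenon into an invariant of graphs and groups. When that invariant is infinite, one can still ask how quickly the multiplicity must grow as the Lipschitz constant tends to zero.

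All graphs $G=(V,E)$ below are connected and have bounded degree. We write $d$ for the graph metric and $B(x,r)$ for the closed ball of radius $r$ about $x$.

\begin{definition}
An \emph{$\e$-partition} of $G$ is a family $\{a_x\}_{x\in V}$ of probability vectors on a countable set $I$ such that
\begin{enumerate}
\item $\|a_x-a_y\|_1\le\e$ whenever $\{x,y\}\in E$, and
\item the sets $\{x: a_x(i)>0\}$, for $i\in I$, have uniformly bounded diameters.
\end{enumerate}
Its \emph{multiplicity} is $\sup_x|\{i:a_x(i)>0\}|$. Let $D_G(\e)$ be the least multiplicity of an $\e$-partition, with $D_G(\e)=\infty$ if there is none.
\end{definition}

Thus $D_G(\e)-1$ is the least dimension of a simplicial complex, with its $\ell_1$ metric, that receives a uniformly cobounded $\e$-Lipschitz map from $G$. The asymptotic dimension of $G$ is $\sup_\e D_G(\e)-1$. The graph has Yu's \emph{property A} \cite{Yu00} exactly when $D_G(\e)<\infty$ for all $\e>0$ (see \cite{HR00}). Amenable groups have property A, as do all graphs of uniformly subexponential growth \cite{Tu01}.

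\paragraph{Dimension growth and volume growth.}
Dranishnikov \cite{Dra06} showed that polynomial dimension growth implies property A, and Ozawa \cite{Oza12} showed that subexponential dimension growth suffices. These results use a version of dimension growth defined through covers, which we discuss in Section~\ref{sec:covers}. They leave open how fast the dimension of a graph with property A, or even of an amenable group, can grow. See \cite{DS11} for the systematic study of this problem and of its relation to volume growth. There is no obvious bound, since the \emph{diameters} in an $\e$-partition may have to grow arbitrarily fast as $\e\to0$, even for groups of intermediate growth \cite{Ers06}.

Say that $G$ has \emph{growth exponent at most $\gamma$} if there is a constant $C_0\ge1$ such that
\begin{equation}\label{eq:growth}
|B(x,r)|\le\exp(C_0r^\gamma)\qquad\text{for all } x\in V,\ r\ge1 .
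\end{equation}
Every graph of bounded degree satisfies this with $\gamma=1$.

Graphs of polynomial growth have finite asymptotic dimension \cite{Pap23,BY25}. The closest work beyond polynomial growth is that of Greb\'ik, Marks, Rozho\v{n}, and Shinko \cite{GMRS26}, who study dimension growth under \eqref{eq:growth} for its applications to hyperfiniteness. The standard tool in this setting is ball carving \cite{LS93} combined with the local lemma. At radius $\rho$, it gives a Lipschitz constant of order $\rho^{\gamma-1}$ and multiplicity of order $\rho^\gamma$. This leads to the exponent $\gamma/(1-\gamma)$, which diverges as $\gamma\to1$.

We determine the correct exponent for $D_G$.

\begin{theorem}\label{thm:upper}
Let $0<\gamma\le1$, and suppose that $G$ has property A and satisfies \eqref{eq:growth}. Then for all $\e\in(0,\frac12)$,
\[
D_G(\e)\le C\,\e^{-2\gamma/(2-\gamma)}\,(\log(1/\e))^3,
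\]
where $C$ depends only on $C_0$ and $\gamma$.
\end{theorem}

For $\gamma<1$, property A is automatic. For example, the first Grigorchuk group satisfies \eqref{eq:growth} with $\gamma=0.7675$ \cite{Bar98}. Theorem~\ref{thm:upper} gives it an exponent below $1.25$, where ball carving gives about $3.3$.

The theorem is optimal up to logarithmic factors throughout its range.

\begin{theorem}[See Section~\ref{sec:stretch}]\label{thm:lower}
For every $0<\gamma<1$, there is a graph $G$ of growth exponent at most $\gamma$ and a constant $c>0$ such that for all sufficiently small $\e>0$,
\[
D_G(\e)\ge c\,\frac{\e^{-2\gamma/(2-\gamma)}}{\log(1/\e)} .
\]
\end{theorem}

\begin{theorem}[See Section~\ref{sec:group}]\label{thm:group}
There is a Cayley graph $G$ of a finitely generated solvable group and a constant $c>0$ such that for all sufficiently small $\e>0$,
\[
D_G(\e)\ge c\,\frac{\e^{-2}}{(\log(1/\e))^3}.
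\]
\end{theorem}

The exponent is familiar from the theory of random walks. Under \eqref{eq:growth}, the Varopoulos--Carne estimate \cite{Var85,Car85} bounds the entropy of the walk at time $t$ by $O(t^{\gamma/(2-\gamma)})$. Our theorems say that the worst case dimension at Lipschitz constant $\e$ agrees, up to logarithms, with this entropy bound at time $t=\e^{-2}$. The proofs do not use this observation.

\subsection{The multiplicity of covers}\label{sec:covers}

Let $\cov_G(r)$ be the least $n$ such that $V$ has a cover by uniformly bounded sets in which every ball of radius $r$ meets at most $n$ of the sets. Up to the choice of conventions, this is the dimension growth function of \cite{Dra06,Oza12}. We are not aware of an earlier example with property A for which it was shown to grow faster than linearly.

\begin{corollary}\label{cor:covers}
The graphs of Theorems~\ref{thm:lower} and~\ref{thm:group}, with $\gamma=1$ in the latter case, satisfy
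\[
\cov_G(r)\ge c\,\frac{r^{2\gamma/(2-\gamma)}}{(\log r)^5}
\]
for some $c>0$ and all sufficiently large $r$.
\end{corollary}

\begin{proof}
We use a variant of the argument of \cite{Oza12}. Put $n=\cov_G(r)$. We may assume that $n\le r^2$ and that $r$ is large. Let $\cU$ be an optimal cover, let $\kappa=\log(2n)/r$, and define
\[
w_x(U)=\left(e^{-\kappa d(x,U)}-\tfrac1{2n}\right)_+,\qquad U\in\cU .
\]
Each $w_x$ has at most $n$ nonzero coordinates, and $\|w_x\|_1\ge\frac12$. For adjacent $x,y$, we have $|w_x(U)-w_y(U)|\le\kappa\,(w_x(U)+w_y(U)+\frac1{2n})$. Summing over the at most $2n$ relevant sets gives
\[
\|w_x-w_y\|_1\le4\kappa\max(\|w_x\|_1,\|w_y\|_1).
\]
For any nonzero vectors $w,w'$,
\begin{equation}\label{eq:normalize}
\left\|\frac{w}{\|w\|_1}-\frac{w'}{\|w'\|_1}\right\|_1\le\frac{2\,\|w-w'\|_1}{\max(\|w\|_1,\|w'\|_1)} .
\end{equation}
Hence the normalized vectors form an $8\kappa$-partition, and $n\ge D_G(8\log(2r^2)/r)$. Now apply the two theorems.
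\end{proof}

We emphasize that our upper bound concerns $D_G$. We do not prove a matching upper bound for $\cov_G$.

\subsection{Dimension via entropic regularization}

The proof of Theorem~\ref{thm:upper} has two steps. Fix a radius $\rho$, and write $g=C_0\rho^\gamma$ for the bound on the logarithmic volume at that radius.

\paragraph{Covering small configurations.}
In Section~\ref{sec:cover}, we construct a uniformly bounded family $\cU$ of multiplicity $O(g\log^2g)$ such that any $q\approx\log g$ vertices in a common $\rho$-ball lie in a common member. The construction is greedy. Property A enters through the existence of F{\o}lner sets inside arbitrary finite subgraphs, as in the uniform local amenability of \cite{BNSWW13}. We prune each such set until \emph{every} one of its vertices makes definite progress. For this reason the multiplicity depends on $g$ and not on the size of the F{\o}lner sets.

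\paragraph{Smoothing the cover.}
The sets in $\cU$ may have very rough boundaries. But every probability measure $\nu$ on a $\rho$-ball gives substantial mass to one of them. In Section~\ref{sec:estimates}, we attach to each vertex $x$ the measure $\nu_x$ near $x$ that makes $\|(\nu(U))_{U\in\cU}\|_q$ as small as possible, subject to an entropy penalty of strength $1/g$. Strong convexity makes such minimizers stable, a principle well known in learning theory \cite{BE02}. Here it produces a partition of unity with Lipschitz constant about $\sqrt g/\rho$. The gain of $\sqrt g$ over ball carving accounts for the new exponent.

\paragraph{The examples.}
In Section~\ref{sec:examples}, we replace each point of an $N$-dimensional lattice by an expander on the set of diagonal directions $\{\pm1\}^N$. A Lipschitz function on the resulting graph is concentrated on every ``cloud'' of width about $\sqrt N$. The clouds form an $N$-parameter family, so Lebesgue's theorem applies to their averages. Stretching the edges then adjusts the volume growth.

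\section{Covers and convexity}

\subsection{A cover for small configurations}\label{sec:cover}

\begin{lemma}\label{lem:cover}
Suppose that $G$ has property A. Let $\rho\ge1$ and $q\ge2$ be integers, and let $g\ge1$ satisfy $|B(x,2\rho)|\le e^{2g}$ for all $x\in V$. Then there is a family $\cU$ of subsets of $V$, with uniformly bounded diameters, such that:
\begin{enumerate}
\item Every set of at most $q$ vertices with diameter at most $2\rho$ is contained in a member of $\cU$.
\item Every vertex lies in at most $4q^2g$ members of $\cU$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a nonempty set as in (1) a \emph{configuration}. Each vertex lies in at most $e^{2g(q-1)}$ configurations. Fix a $\frac1{4q\rho}$-partition $\{a_x\}$, and let $R$ bound the diameters of its supports. Two vertices $x,y$ of a configuration satisfy $\|a_x-a_y\|_1\le\frac1{2q}$. Therefore every configuration $f$ satisfies
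\begin{equation}\label{eq:overlap}
\sum_{i\in I}\min_{x\in f}a_x(i)\ge\frac12 .
\end{equation}

Let $H$ be a nonempty finite collection of configurations, and let $V(H)$ be their union. Write $\deg_H(x)$ for the number of members of $H$ containing $x$, and $H[U]$ for the collection of members contained in $U$. We claim that there is a nonempty set $U\subseteq V(H)$ of diameter at most $R$ with
\begin{equation}\label{eq:core}
\deg_{H[U]}(x)\ge\frac{\deg_H(x)}{2q}\qquad\text{for every }x\in U .
\end{equation}

To see this, define
\[
w(U)=|H[U]|-\frac1{2q}\sum_{x\in U}\deg_H(x),\qquad U_{i,t}=\{x\in V(H):a_x(i)>t\}.
\]
By \eqref{eq:overlap} and the bound $\sum_x\deg_H(x)\le q|H|$,
\[
\sum_{i\in I}\int_0^1w(U_{i,t})\,dt\ge\frac{|H|}2-\frac{q|H|}{2q}=0 .
\]
Since $w(\emptyset)=0$ and the pairs $(i,t)$ with $U_{i,t}\neq\emptyset$ have positive measure, some nonempty $U_{i,t}$ has $w(U_{i,t})\ge0$. Let $U$ be minimal among the nonempty subsets of $U_{i,t}$ with $w(U)\ge0$. If \eqref{eq:core} failed at $x$, then $w(U\setminus\{x\})>w(U)\ge0$. The set $U\setminus\{x\}$ would then be nonempty, contradicting minimality. This proves the claim.

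Now start with any finite collection $H$. Choose $U$ as in the claim, add it to $\cU$, delete $H[U]$ from $H$, and repeat until $H$ is empty. Whenever a vertex $x$ belongs to the chosen set, its degree is positive and is then multiplied by at most $1-\frac1{2q}$. So $x$ is chosen at most
\[
1+2q\cdot2g(q-1)\le4q^2g
\]
times. This proves the lemma for finite collections of configurations, with the same diameter bound $R$ for all of them.

Finally, exhaust the set of all configurations by finite collections and pass to a pointwise limit of the resulting families. Only finitely many sets of diameter at most $R$ contain a given vertex, so (1) and (2) hold in the limit.
\end{proof}

\subsection{Strong convexity}

For a nonzero, nonnegative vector $v\in\ell_q$, put $\hat v=v/\|v\|_q$. Powers of vectors are taken coordinatewise, so $\hat v^{\,q}$ is a probability vector.

\begin{lemma}\label{lem:norm}
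Let $q\ge2$. If $v,w\in\ell_q$ are nonnegative and $\|v\|_q,\|w\|_q\ge\frac12$, then
\[
\frac{\|v\|_q+\|w\|_q}2-\left\|\frac{v+w}2\right\|_q\ge\frac1{8q}\left\|\hat v^{\,q/2}-\hat w^{\,q/2}\right\|_2^2 .
\]
\end{lemma}

\begin{proof}
We use the following refinement of Young's inequality \cite{KM10}. For $a,b\ge0$ and $0<\alpha\le\frac12$,
\[
(1-\alpha)b+\alpha a-b^{1-\alpha}a^\alpha\ge\alpha(\sqrt a-\sqrt b)^2 .
\]
(After rearranging, this is the AM-GM inequality $(1-2\alpha)b+2\alpha\sqrt{ab}\ge b^{1-\alpha}a^\alpha$.)

Let $u=(v+w)/2$. Apply the inequality in each coordinate with $\alpha=1/q$, $b=\hat u^{\,q}$, and $a=\hat v^{\,q}$. Summing gives
\[
1-\langle\hat u^{\,q-1},\hat v\rangle\ge\tfrac1q\|\hat u^{\,q/2}-\hat v^{\,q/2}\|_2^2,
\]
and the same holds for $w$. Since $\|u\|_q=\langle\hat u^{\,q-1},u\rangle$, the left side in the lemma equals
\[
\frac{\|v\|_q}2\left(1-\langle\hat u^{\,q-1},\hat v\rangle\right)+\frac{\|w\|_q}2\left(1-\langle\hat u^{\,q-1},\hat w\rangle\right).
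\]
This is at least $\frac1{4q}\big(\|\hat u^{\,q/2}-\hat v^{\,q/2}\|_2^2+\|\hat u^{\,q/2}-\hat w^{\,q/2}\|_2^2\big)$, and the triangle inequality completes the proof.
\end{proof}

We also need three standard facts about the relative entropy $\KL(\nu\|K)=\sum_y\nu(y)\log\frac{\nu(y)}{K(y)}$ of probability measures on a countable set. First, its sublevel sets in $\nu$ are compact in $\ell_1$. Second, for every set $A$ with $0<K(A)<1$,
\begin{equation}\label{eq:entropy}
\nu(A)\le\frac{\KL(\nu\|K)+\log2}{\log(1/K(A))} .
\end{equation}
Third, if $\nu,\nu'$ have finite relative entropy and $\mu=(\nu+\nu')/2$, then Pinsker's inequality gives
\begin{equation}\label{eq:pinsker}
\frac{\KL(\nu\|K)+\KL(\nu'\|K)}2-\KL(\mu\|K)=\frac{\KL(\nu\|\mu)+\KL(\nu'\|\mu)}2\ge\frac{\|\nu-\nu'\|_1^2}8 .
\end{equation}

\section{Dimension estimates}\label{sec:estimates}

Theorem~\ref{thm:upper} follows from an estimate at a single scale, which applies to any growth function.

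\begin{proposition}\label{prop:scale}
There is a universal constant $g_0$ for which the following holds. Suppose that $G$ has property A, that $\rho\ge1$ is an integer, and that $g\ge\max(g_0,\log\rho)$ satisfies
\begin{equation}\label{eq:scale}
|B(x,r)|\le e^{gr/\rho}\qquad\text{for all }x\in V,\ r\ge\rho .
\end{equation}
Then, with $q=\lceil2\log_2g\rceil$,
\[
D_G\!\left(\frac{208\sqrt{qg}}\rho\right)\le32q^2g .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Under \eqref{eq:growth}, condition \eqref{eq:scale} holds with $g=C_0\rho^\gamma$, and $g\ge\max(g_0,\log\rho)$ once $\rho$ is large. Since $D_G$ is nonincreasing, we may assume that $\e$ is small. Take
\[
\rho=\left\lceil C_1\left(\e^{-1}\sqrt{\log(1/\e)}\right)^{2/(2-\gamma)}\right\rceil
\]
with $C_1$ large in terms of $C_0$ and $\gamma$. Then $q=O(\log(1/\e))$ and $208\sqrt{qg}/\rho\le\e$. Moreover, $g=O(\e^{-2\gamma/(2-\gamma)}\log(1/\e))$, because $\gamma/(2-\gamma)\le1$. Proposition~\ref{prop:scale} gives the result.
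\end{proof}

The rest of this section proves the proposition. Let $\cU$ be the family given by Lemma~\ref{lem:cover}, and put $\Delta=4q^2g$. We choose $g_0$ so that $q\ge4$ and $\Delta\le g^2\le2^q$.

\subsection{Choosing a measure near each vertex}

For a probability measure $\nu$ on $V$, define the vector $v(\nu)=(\nu(U))_{U\in\cU}$. Its coordinates lie in $[0,1]$, and Lemma~\ref{lem:cover}(2) gives
\begin{equation}\label{eq:vbounds}
\|v(\nu)\|_1\le\Delta,\qquad\|v(\nu)\|_q\le\Delta^{1/q}\le2 .
\end{equation}
The map $\nu\mapsto v(\nu)$ is linear and continuous on $\ell_1$.

Let $\kappa=26g/\rho$, and define the probability measures
\[
K_x(y)=\frac{e^{-\kappa d(x,y)}}{Z_x},\qquad Z_x=\sum_{y\in V}e^{-\kappa d(x,y)} .
\]
By \eqref{eq:scale}, the normalizing sum converges. Since $Z_x\ge1$ and $\rho\le e^g$,
\begin{equation}\label{eq:tail}
K_x\big(V\setminus B(x,\rho)\big)\le\sum_{j>\rho}e^{-25gj/\rho}\le\frac{\rho}{25g}\,e^{-25g}\le e^{-24g}.
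\end{equation}
Let $\nu_x$ minimize the convex functional
\[
J_x(\nu)=\|v(\nu)\|_q+\frac1g\,\KL(\nu\|K_x).
\]
A minimizer exists by compactness of the sublevel sets of relative entropy. Write $v_x=v(\nu_x)$.

\begin{lemma}\label{lem:local}
For every $x\in V$, we have $\nu_x(B(x,\rho))\ge\frac78$ and $\|v_x\|_q\ge\frac12$.
\end{lemma}

\begin{proof}
Comparison with $K_x$ gives $J_x(\nu_x)\le2$, so $\KL(\nu_x\|K_x)\le2g$. By \eqref{eq:entropy} and \eqref{eq:tail}, the mass of $\nu_x$ outside $B(x,\rho)$ is at most $(2g+1)/(24g)\le\frac18$.

Let $\nu'$ be $\nu_x$ conditioned on $B(x,\rho)$. By Lemma~\ref{lem:cover}(1), any $q$ independent samples from $\nu'$ lie in a common member of $\cU$. A union bound gives $\sum_U\nu'(U)^q\ge1$. Since $\nu_x\ge\frac78\nu'$, we obtain $\|v_x\|_q\ge\frac78$.
\end{proof}

\subsection{Stability of the minimizers}

Define the probability vectors $p_x=\hat v_x^{\,q}$ on $\cU$.

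\begin{lemma}\label{lem:stable}
If $x$ and $y$ are adjacent, then $\|\sqrt{p_x}-\sqrt{p_y}\|_2\le26\sqrt{qg}/\rho$.
\end{lemma}

\begin{proof}
Put $h=\|\sqrt{p_x}-\sqrt{p_y}\|_2$ and $t=\|\nu_x-\nu_y\|_1$. The two functionals differ by a bounded affine term:
\[
J_x(\nu)=J_y(\nu)+\frac\kappa g\int\big(d(x,z)-d(y,z)\big)\,d\nu(z)+\frac1g\log\frac{Z_x}{Z_y}.
\]
The integrand has absolute value at most $1$. Hence
\begin{equation}\label{eq:perturb}
\big[J_x(\nu_y)-J_x(\nu_x)\big]+\big[J_y(\nu_x)-J_y(\nu_y)\big]\le\frac{\kappa t}g=\frac{26t}\rho .
\end{equation}

Consider the convexity gap
\[
\Gamma=\frac{J_x(\nu_x)+J_x(\nu_y)}2-J_x\!\left(\frac{\nu_x+\nu_y}2\right).
\]
It is unchanged if $J_x$ is replaced by $J_y$. Since $\nu_x$ minimizes $J_x$, comparison with the midpoint shows that the first bracket in \eqref{eq:perturb} is at least $2\Gamma$. The same is true of the second bracket. On the other hand, Lemmas~\ref{lem:norm} and~\ref{lem:local}, together with \eqref{eq:pinsker}, give
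\[
\Gamma\ge\frac{h^2}{8q}+\frac{t^2}{8g}.
\]
Combining these estimates,
\[
\frac{h^2}q\le\frac{52t}\rho-\frac{t^2}g\le\frac{26^2g}{\rho^2}.\qedhere
\]
\end{proof}

\subsection{Truncation}

The vectors $p_x$ may have infinite support. We finish by discarding their small coordinates.

\begin{proof}[Proof of Proposition~\ref{prop:scale}]
Define $b_x(U)=(p_x(U)-4^{-q})_+$. By \eqref{eq:vbounds} and Lemma~\ref{lem:local}, we have $\|\hat v_x\|_1\le2\Delta$. So the discarded mass is
\[
\sum_U\min\big(\hat v_x(U),\tfrac14\big)^q\le4^{1-q}\cdot2\Delta\le8\cdot2^{-q}\le\frac12 .
\]
Thus $\|b_x\|_1\ge\frac12$, and we may set $a_x=b_x/\|b_x\|_1$.

If $a_x(U)>0$, then $\hat v_x(U)>\frac14$, and therefore $\nu_x(U)>\frac18$. By \eqref{eq:vbounds}, this happens for at most $8\Delta=32q^2g$ sets $U$. By Lemma~\ref{lem:local}, it also forces $U$ to meet $B(x,\rho)$. Hence the sets $\{x:a_x(U)>0\}$ have uniformly bounded diameters.

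For adjacent $x,y$, use \eqref{eq:normalize}, the Cauchy--Schwarz inequality, and Lemma~\ref{lem:stable} to obtain
\[
\|a_x-a_y\|_1\le4\|b_x-b_y\|_1\le4\|p_x-p_y\|_1\le8\,\|\sqrt{p_x}-\sqrt{p_y}\|_2\le\frac{208\sqrt{qg}}\rho.\qedhere
\]
\end{proof}

\section{Existence of extremal graphs}\label{sec:examples}

The examples come from a replacement product of a lattice with an expander. See \cite{HLW06} for background on both notions.

\subsection{Lattices of expanders}

Fix $N\ge2$, and let $Q$ be a regular multigraph on $\{\pm1\}^N$ with normalized spectral gap at least $\lambda\in(0,1]$. This means that every real function $f$ satisfies
\begin{equation}\label{eq:gap}
\E\,(f(s)-f(s'))^2\le\lambda^{-1}\,\E\,(f(s)-f(t))^2,
\end{equation}
where $s,s'$ are independent and uniform, and $t$ is a uniform neighbor of $s$.

Let $\Lambda\subseteq\Z^N$ consist of the vectors whose coordinates all have the same parity. Define a graph $X(Q)$ on $\Lambda\times\{\pm1\}^N$ with two kinds of edges:
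\[
(x,s)\sim(x,t)\quad\text{if $s\sim t$ in $Q$},\qquad\qquad(x,s)\sim(x+s,s).
\]
This graph is connected. A set of its vertices has bounded diameter exactly when its projection to $\Lambda$ does.

\begin{proposition}\label{prop:lattice}
There is a universal constant $c_0>0$ such that
\[
D_{X(Q)}(\eta)>\frac N3\qquad\text{whenever}\qquad\eta\le\frac{c_0\lambda}{\sqrt{N\log N}} .
\]
\end{proposition}

For the proof, fix an $\eta$-partition $a(x,s)$ of $X(Q)$ with multiplicity $n$. Put
\[
\bar a(x)=\E_s\,a(x,s),\qquad h(x,s)=\|a(x,s)-\bar a(x)\|_1 .
\]

\begin{lemma}\label{lem:fiber}
For every $x\in\Lambda$, we have $\E_s\,h(x,s)\le\eta/\lambda$ and $\E_s\,h(x,s)^2\le2\eta^2/\lambda^2$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:gap} to the indicators of the level sets of each coordinate of $a(x,\cdot)$. Integrating over the levels and summing over the coordinates gives $\E\|a(x,s)-a(x,s')\|_1\le\eta/\lambda$. The first bound follows by convexity. The function $h(x,\cdot)$ is $\eta$-Lipschitz on $Q$, so \eqref{eq:gap} bounds its variance by $\eta^2/(2\lambda)$. This gives the second.
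\end{proof}

\subsection{Concentration on clouds}

Let $m\ge2$ be an integer, and let $\pi$ be the law of the sum of two independent uniform elements of $\{0,\ldots,m-1\}$. Thus $\pi(j)=m^{-2}\min(j+1,2m-1-j)$ for $0\le j\le2m-2$. Omitting terms with zero denominator, we have
\[
\beta:=\sum_{j\in\Z}\frac{(\pi(j)-\pi(j-1))^2}{\pi(j)+\pi(j-1)}=\frac2{m^2}\sum_{i=1}^m\frac1{2i-1}\le\frac{2(1+\log m)}{m^2}.
\]
Fix $m=O(\sqrt{N\log N})$ so that
\begin{equation}\label{eq:beta}
N\beta\le\frac1{64}.
\end{equation}
For $z\in(2\Z)^N$, the \emph{cloud} $\mu_z$ is the law of $z+2A+2B$, where $A$ and $B$ are independent and uniform in $\{0,\ldots,m-1\}^N$.

The first point is that a random step from a cloud ends at a location that reveals little about the direction of the step.

\begin{lemma}\label{lem:step}
If $x$ has law $\mu_z$ and $s\in\{\pm1\}^N$ is uniform and independent of $x$, then
\[
\E\,\|\bar a(x)-\bar a(x+s)\|_1\le\frac{4\eta}\lambda .
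\]
\end{lemma}

\begin{proof}
Let $y=x+s$. Since $(x,s)$ and $(y,s)$ are adjacent,
\[
\|\bar a(x)-\bar a(y)\|_1\le h(x,s)+\eta+h(y,s).
\]
By Lemma~\ref{lem:fiber}, $\E\,h(x,s)\le\eta/\lambda$.

For the last term, let $L$ be the density of the law of $(y,s)$ with respect to the product $P$ of its two marginals. Both measures are products over the $N$ coordinates. In coordinate $k$, the value $y_k=z_k+2j-1$ occurs together with $s_k=-1$ with probability $\pi(j)/2$, and together with $s_k=1$ with probability $\pi(j-1)/2$. Consequently,
\[
\int L^2\,dP=\left(\sum_j\frac{\pi(j)^2+\pi(j-1)^2}{\pi(j)+\pi(j-1)}\right)^{N}=\left(1+\frac\beta2\right)^N\le2 .
\]
Under $P$, the direction $s$ is uniform given $y$. Lemma~\ref{lem:fiber} and Cauchy--Schwarz now give $\E\,h(y,s)\le2\eta/\lambda$.
\end{proof}

Next we join two independent points of a cloud by $O(m)$ such steps. The argument is a discrete counterpart of the Maurey--Pisier rotation of Gaussian vectors \cite{Pis86}. The paths move with persistent velocity, as in the lifted chains of \cite{DHN00}.

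\begin{lemma}\label{lem:cloud}
If $x,x'$ are independent with law $\mu_z$, then $\E\,\|\bar a(x)-\bar a(x')\|_1\le16m\eta/\lambda$.
\end{lemma}

\begin{proof}
We first describe a path in one coordinate. On the cycle $\Z/4m\Z$, let $\tau(j)$ be the distance from $j$ to $0$, minus one. The function $\tau$ changes by $\pm1$ along each edge of the cycle. It maps the odd residues two-to-one onto $\{0,2,\ldots,2m-2\}$.

Choose a uniform odd residue $j_0$ and an independent uniform $T\in\{0,\ldots,2m-1\}$. Let $j_0,j_1,\ldots,j_{2m}$ take $T$ steps forward and then $2m-T$ steps backward. The total displacement $2T-2m$ is a uniform even residue. Hence $j_{2m}$ is a uniform odd residue, independent of $j_0$.

Fix $0\le t<2m$ and condition on $T$. Exactly one of $j_t,j_{t+1}$ is odd, and which one depends only on $t$. Call it $j$. It is uniform among the odd residues, and the other one is $j+\delta$ for a sign $\delta$ determined by $t$ and $T$. Replacing $j$ by $-j$ preserves $\tau(j)$ and reverses the sign of $\tau(j+\delta)-\tau(j)$. So this increment is a uniform sign, independent of $\tau(j)$.

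Run this construction independently in all $N$ coordinates. It gives a path of length $2m$ from $2A$ to $2A'$, where $A,A'$ are independent and uniform in $\{0,\ldots,m-1\}^N$. Translate the path by $z+2B$, with $B$ independent and uniform. Then move $2B$ to an independent copy $2B'$ in the same way, keeping $A'$ fixed.

The resulting path has length $4m$, and its endpoints are independent with law $\mu_z$. Each of its steps, viewed from its endpoint in $(2\Z)^N$, has the law of the pair $(x,x+s)$ in Lemma~\ref{lem:step}. The triangle inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lattice}]
Choose $c_0$ so that the hypothesis implies $\eta\le\lambda/(68m)$. For $z\in(2\Z)^N$, put $M(z)=\int\bar a\,d\mu_z$. By Lemmas~\ref{lem:fiber} and~\ref{lem:cloud}, if $x$ has law $\mu_z$ and $s$ is independent and uniform, then
\[
\E\,\|a(x,s)-M(z)\|_1\le\frac{17m\eta}\lambda\le\frac14 .
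\]
So there is a probability vector $p_z$ with at most $n$ nonzero coordinates such that $\|p_z-M(z)\|_1\le\frac14$.

Suppose that $z'\in z+\{0,2\}^N$. The squared Hellinger distance is subadditive under products, and $\sum_j(\sqrt{\pi(j)}-\sqrt{\pi(j-1)})^2\le\beta$. Thus \eqref{eq:beta} gives
\[
\|M(z)-M(z')\|_1\le\|\mu_z-\mu_{z'}\|_1\le2\sqrt{N\beta}\le\frac14 .
\]

Extend $M$ to a continuous map on $\R^N$ by multilinear interpolation on the cubes $z+[0,2]^N$. For $\xi$ in such a cube, $M(\xi)$ is a probability vector with $\|M(\xi)-p_z\|_1\le\frac12$. It therefore gives mass at least $\frac12$ to the support of $p_z$, and has a coordinate of size at least $\frac1{2n}$. It follows that the open sets
\[
O_i=\left\{\xi\in\R^N:M(\xi)(i)>\tfrac1{3n}\right\},\qquad i\in I,
\]
cover $\R^N$. Every point lies in fewer than $3n$ of them. Their diameters are uniformly bounded, because this is true of the supports of the partition and of the clouds. Lebesgue's covering theorem now gives $3n>N+1$.
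\end{proof}

\subsection{Stretching and volume growth}\label{sec:stretch}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For each $N\ge2$, let $Q_N$ be a $3$-regular graph on $\{\pm1\}^N$ with spectral gap at least a universal constant $\lambda>0$. Put
\[
L_N=N\lceil\log N\rceil,\qquad\ell_N=\left\lceil L_N^{1/\gamma-1}\right\rceil .
\]
Let $Y_N$ be obtained from $X(Q_N)$ by replacing every edge with a path of length $\ell_N$. Form $G$ from the ray on $\{2,3,\ldots\}$ by joining its vertex $N$ to one vertex of $Y_N$, for each $N$.

\paragraph{Growth.}
Constants in this paragraph depend only on $\gamma$. A ball of radius $j\ge1$ in $X(Q_N)$ has at most $\min(6^j,(4j+2)^N)$ vertices. We claim that the logarithm of this number is $O(L_N^{1-\gamma}j^\gamma)$. For $j\le L_N$, this follows from $j\le L_N^{1-\gamma}j^\gamma$. For $j\ge L_N$, it follows from
\[
N\log(4j+2)=O\big(L_N(1+\log(j/L_N))\big)=O\big(L_N(j/L_N)^\gamma\big).
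\]
Note also that $L_N^{1-\gamma}j^\gamma\le(\ell_Nj)^\gamma$.

A ball of radius $r\ge\ell_N$ in $Y_N$ is covered by the stretched edges incident to a ball of radius $3r/\ell_N$ in $X(Q_N)$. It therefore has at most $10r\exp(O(r^\gamma))$ vertices. A ball of radius $1\le r<\ell_N$ has $O(r)$ vertices. Finally, a ball of radius $r$ in $G$ meets at most $2r+1$ of the graphs $Y_N$, and it meets each within a ball of radius $r$ of that graph. So $G$ satisfies \eqref{eq:growth}.

\paragraph{Dimension.}
An $\e$-partition of $G$ restricts to an $\e\ell_N$-partition of $X(Q_N)$. By Proposition~\ref{prop:lattice}, we have $D_G(\e)>N/3$ whenever $\e\,\ell_N\sqrt{N\log N}\le c_0\lambda$. Now
\[
\ell_N\sqrt{N\log N}=O\big((N\log N)^{(2-\gamma)/(2\gamma)}\big).
\]
Hence, for small $\e$, the condition holds for an integer $N$ of order $\e^{-2\gamma/(2-\gamma)}/\log(1/\e)$.
\end{proof}

\subsection{A solvable group}\label{sec:group}

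We use two known results. Alon and Roichman \cite{AR94} proved that every nontrivial finite group $F$ has a symmetric generating multiset of size $O(\log|F|)$ whose Cayley graph has normalized spectral gap at least $\frac12$. The second result is due to Olshanskii and Osin. A \emph{length function} on a group is a symmetric, subadditive function to the nonnegative integers that vanishes only at the identity.

\begin{theorem}[\cite{OO13}]\label{thm:OO}
Let $H$ be a solvable group with a length function $\ell$. Suppose that for some $b>1$, we have $|\{h:\ell(h)\le r\}|\le b^r$ for all $r\ge1$. Then $H$ is a subgroup of a finitely generated solvable group whose word length, restricted to $H$, is within constant factors of $\ell$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
For $k\ge1$, put $N=2^k$ and $W_k=\Lambda\rtimes\{\pm1\}^N$, where $\Lambda\subseteq\Z^N$ is as above and the signs act coordinatewise. Let $S_k$ be an Alon--Roichman multiset in $\{\pm1\}^N$, so that $|S_k|=O(2^k)$, and let $Q_k$ be its Cayley graph.

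Let $u_k\in\Lambda$ be the all-ones vector. Right multiplication by $u_k$ sends $(x,s)$ to $(x+s,s)$. Hence $X(Q_k)$ is the Cayley graph of $W_k$ with respect to $S_k\cup\{u_k^{\pm1}\}$.

The group $H=\bigoplus_kW_k$ is metabelian. Give weight $k$ to each of the above generators of $W_k$, and let $\ell$ be the resulting weighted word length on $H$. There are $O(2^k)$ generators of weight $k$. So for small $t>0$, the sum of $t^{\mathrm{weight}}$ over all generators is less than $1$. It follows that the number of words of total weight at most $r$ grows at most exponentially in $r$.

Let $G$ be a Cayley graph of the group supplied by Theorem~\ref{thm:OO}. Adjacent vertices of $X(Q_k)$ are at distance $O(k)$ in $G$. Uniformly bounded subsets of $G$ meet $W_k$ in uniformly bounded subsets of $X(Q_k)$, since each ball about the identity in $G$ contains only finitely many elements of $W_k$. Thus an $\e$-partition of $G$ restricts to an $O(k\e)$-partition of $X(Q_k)$.

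By Proposition~\ref{prop:lattice}, there is a constant $c'>0$ such that $D_G(\e)>2^k/3$ whenever $\e\,k^{3/2}2^{k/2}\le c'$. For small $\e$, the largest such $k$ has $2^k$ of order $\e^{-2}/(\log(1/\e))^3$.
\end{proof}

\end{document}
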